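\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\newcommand{\an}{\mathrm{an}}
\newcommand{\na}{\mathrm{NA}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\langle}
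\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Volume and Monge-Amp\`ere energy via standard monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yueqiao Wu's theorem identifying the volume of a finitely generated filtration on a polarized affine variety with the non-Archimedean Monge-Amp\`ere energy of its Fubini-Study function, and we correct a normalizing factor in the statement. The volume, the energy and, for a test configuration, the derivative of the volume of the central fiber are all computed by one finite sum attached to a monomial ideal. The proof treats rational and irrational Reeb fields alike and does not use the projective case.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $\KK$ is an algebraically closed field of characteristic zero with the trivial valuation. In the Yau-Tian-Donaldson problem for K\"ahler cones, the slope at infinity of the Monge-Amp\`ere energy is an algebraic invariant of a test configuration \cite{CS18, CS19, LX18}. Wu \cite{Wu21} described this invariant both as the volume of a filtration and as an integral on a Berkovich space. Our purpose is to prove her theorem by a direct computation.

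Fix a polarized affine variety $(X=\Spec R,\TT,\xi)$ of dimension $n\geq 1$. Thus $X$ is normal, the torus $\TT$ gives a grading $R=\bigoplus_\alpha R_\alpha$ with $R_0=\KK$, and $\xi$ is a real coweight with $\la\alpha,\xi\ra>0$ for every nonzero weight $\alpha$ of $R$. Write $0\in X$ for the vertex, and put
\[
R_{\le m}=\bigoplus_{\la\alpha,\xi\ra\le m}R_\alpha,\qquad N_m=\dim R_{\le m},\qquad \vol(\xi)=\lim_{m\to\infty}\frac{n!\,N_m}{m^n}.
\]
A finitely generated filtration $\cF$ has jumping numbers $a_{m,1},\dots,a_{m,N_m}$ on $R_{\le m}$, and its \emph{volume} is
\[
S(\cF)=\lim_{m\to\infty}\frac1{mN_m}\sum_{j=1}^{N_m}a_{m,j}.
\]
The existence of both limits will come out of the proof. The filtration also induces a Fubini-Study function $\varphi$ on $Y=X^{\an}\setminus\{0\}$. Let $\varphi_\xi$ be the function induced by the trivial filtration, and $\varphi_\xi^+=\max\{\varphi_\xi,0\}$. In the calculus of Chambert-Loir and Ducros \cite{CLD12}, the \emph{Monge-Amp\`ere energy} of $\varphi$ is
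\[
E^{\na}(\varphi)=\frac1{n\vol(\xi)}\sum_{j=0}^{n-1}\int_Y(\varphi-\varphi_\xi)\,(d'd''\varphi)^j\wedge(d'd''\varphi_\xi)^{n-1-j}\wedge d'd''\varphi_\xi^+ .
\]

\begin{thm}[{cf.\ \cite[Theorem 1.1]{Wu21}}]\label{main}
Let $\cF$ be a finitely generated filtration on $R$, with Fubini-Study function $\varphi$. Then
\[
E^{\na}(\varphi)=\frac{n+1}{n}\,S(\cF).
\]
If $\cF$ is the filtration of a test configuration $(\cX,\xi,\eta)$, then moreover
\[
E^{\na}(\varphi)=\frac1n\,\frac{D_{-\eta}\vol_{\cX_0}(\xi)}{\vol(\xi)}.
\]
\end{thm}

\begin{remark}
In \cite{Wu21} the first identity is printed without the factor $\frac{n+1}n$. With the definitions given there, which are the ones above, the factor is necessary. For $R=\KK[z]$, $\xi=1$ and the $z$-adic filtration, the jumping numbers are $0,1,\dots,m$, so $S(\cF)=\frac12$. On the other hand $\varphi=\varphi_\xi+1$, so $E^{\na}(\varphi)=1$. The factor is present in \cite[Lemma 3.16]{Wu21} and is dropped in the proof of \cite[Theorem 5.15]{Wu21}. Our second identity is exactly the one in the latter theorem, except that we do not require $\eta$ to lie in the Reeb cone.
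\end{remark}

The proof in \cite{Wu21} constructs local Okounkov bodies from a log resolution and Izumi estimates, and uses the expansion of the index character from \cite{CS18}. For rational $\xi$ it transfers the Monge-Amp\`ere measures to the projective quotient and invokes the projective version of the theorem \cite{BHJ17, BJ18}. Irrational $\xi$ are then reached by approximation.

We need none of these steps. We choose a basis of $R$ consisting of standard monomials in generators $f_1,\dots,f_N$ of the filtration. Up to lower-dimensional pieces, their exponents fill $e_I$ translates of $\NN^I$ for each $n$-element set $I$ of indices. Counting lattice points expresses $S(\cF)$ and $D_{-\eta}\vol_{\cX_0}(\xi)$ through the finite sum $P$ in \eqref{P}. The same monomials show that $(f_i)_{i\in I}$ maps a certain affinoid domain with degree $e_I$ onto a polyannulus. After a suitable smoothing, the first variation of the energy is supported on these domains. As a result the smoothed energy is \emph{exactly} $P/(n\vol(\xi))$. From \cite{CLD12} we use only the definition of the integral, Stokes' formula, and continuity under uniform limits.

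Several ingredients have close precedents. Collins and Sz\'ekelyhidi \cite[Section 6]{CS19} degenerate a cone to a union of coordinate subspaces in order to compare $\vol(\xi)$ with a complex integral. Section \ref{sec:monomials} is classical Gr\"obner theory \cite{Stu96, STV95}, and for generators of degree one $P$ is a Chow weight, as in \cite{KSZ92}. Lemma \ref{division} is an affinoid form of the tropical description of the multiplicities of an initial ideal by Dickenstein, Feichtner and Sturmfels \cite[Theorem 2.2]{DFS07}; we prove it by a Weierstrass-type division. Integration by parts and the first variation formula on cones appear in \cite{Wu24}. We prove what we need from all of these.

\subsection*{Organization}
Section \ref{sec:background} fixes definitions and states the facts that we quote. Sections \ref{sec:monomials}, \ref{sec:tc} and \ref{sec:energy} express $S(\cF)$, $D_{-\eta}\vol_{\cX_0}(\xi)$ and $E^{\na}(\varphi)$, in this order, in terms of $P$. Theorem \ref{main} follows at the end of Section \ref{sec:energy}.

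\section{Background}\label{sec:background}

\subsection{Filtrations and test configurations}

\begin{defn}
A filtration $(\cF^sR)_{s\in\RR}$ is \emph{finitely generated} if there are nonzero generators $f_j\in R_{\alpha_j}$ of the algebra $R$, with $\alpha_j\neq0$ for $1\le j\le N$, and a vector $\lambda\in\RR^N$ such that
\begin{equation}\label{fg}
\cF^sR=\operatorname{span}\{f^a: a\in\NN^N,\ \lambda\cdot a\ge s\},\qquad f^a=f_1^{a_1}\cdots f_N^{a_N}.
\end{equation}
The \emph{jumping numbers} on $R_{\le m}$ are the real numbers $s$, each repeated $\dim\gr^s_\cF R_{\le m}$ times.
\end{defn}

This is the finite type condition of \cite[Definition 3.6]{Wu21} on the norm $\chi(f)=\sup\{s:f\in\cF^sR\}$. To obtain \eqref{fg} from it, let the $f_j$ run through bases, adapted to $\cF$, of the finitely many weight spaces occurring there, and let $\lambda_j=\chi(f_j)$. We fix $f_j$ and $\lambda$ as in \eqref{fg} and write
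\[
w_j=\la\alpha_j,\xi\ra>0,\qquad w_I=\prod_{i\in I}w_i\quad\text{for } I\subset\{1,\dots,N\}.
\]

A test configuration $(\cX=\Spec\cR,\xi,\eta)$ is a flat $\TT\times\GG_m$-equivariant affine degeneration of $X$ over $\Spec\KK[t]$, with $\eta$ generating the $\GG_m$-action. Its filtration is defined by $\cR=\bigoplus_{k\in\ZZ}t^{-k}\cF^kR\subset R[t^{\pm1}]$ and $\cF^s=\cF^{\lceil s\rceil}$. Homogeneous generators $t^{-\lambda_j}f_j$ of $\cR$ over $\KK[t]$ give a presentation \eqref{fg}. The central fiber is $\cX_0=\Spec\bigoplus_k\gr_\cF^kR$, where, with the sign convention of \cite{Wu21}, $\eta$ has weight $k$ on $\gr^k_\cF R$. For small $|s|$ one sets
\[
\vol_{\cX_0}(\xi-s\eta)=\lim_{m\to\infty}\frac{n!}{m^n}\sum_{\la\alpha,\xi\ra-sk\le m}\dim\gr^k_\cF R_\alpha,
\]
and $D_{-\eta}\vol_{\cX_0}(\xi)$ is the derivative of this function at $s=0$.

\subsection{Berkovich analytifications}
The points of $X^{\an}$ are the semivaluations $v$ on $R$ that are trivial on $\KK$, and $\log|f|(v)=-v(f)$; see \cite{Ber90}. Being normal and connected, $X$ is irreducible. Hence $Y$ is an analytic space of pure dimension $n$ without boundary.

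The Fubini-Study function $\varphi$ of $\cF$ is the supremum of $(\log|f|+\chi(f))/\la\alpha,\xi\ra$ over all $\alpha\ne0$ and $0\neq f\in R_\alpha$. Such an $f$ is a combination of monomials $f^a$ with $w\cdot a=\la\alpha,\xi\ra$ and $\lambda\cdot a\ge\chi(f)$. Therefore
\[
\log|f|+\chi(f)\le\max_a\sum_ja_j(\log|f_j|+\lambda_j)\le\la\alpha,\xi\ra\max_j\frac{\log|f_j|+\lambda_j}{w_j}.
\]
Since also $\chi(f_j)\ge\lambda_j$, we find, as in \cite[Lemma 5.3]{Wu21},
\begin{equation}\label{FS}
\varphi=\max_j\Big(x_j+\frac{\lambda_j}{w_j}\Big),\qquad \varphi_\xi=\max_jx_j,\qquad\text{where } x_j=\frac{\log|f_j|}{w_j}.
\end{equation}
The $f_j$ embed $X$ in affine space and closed polydiscs are compact, so $\varphi_\xi\colon Y\to\RR$ is proper.

\subsection{Forms and currents on Berkovich spaces}
A smooth form on $Y$ is locally the pullback of a superform on $\RR^r$ by $\log|h|=(\log|h_1|,\dots,\log|h_r|)$, with the $h_i$ invertible. If $h$ takes values in a closed subvariety $Z\subset\GG_m^r$, then $\log|h|$ takes values in the tropicalization $\log|Z^{\an}|$, which is a finite union of polyhedra of dimension at most $\dim Z$ \cite{BG84}. A superform that restricts to zero on each of these polyhedra has zero pullback. Pullbacks of smooth convex functions are smooth psh functions. On $\RR^n$, the integral of $c(y)\,d'y_1\wedge d''y_1\wedge\dots\wedge d'y_n\wedge d''y_n$ is $\int c(y)\,dy$.

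We use three facts from \cite{CLD12}, numbered as in the first arXiv version.
\begin{enumerate}
\item[(F1)] Let $W\subset Y$ be an affinoid domain, $\Pi\subset\RR^n$ a compact box, and $h$ a finite flat map of degree $e$ from $W$ to the polyannulus $\{\log|z|\in\Pi\}$. Then $\int_W(\log|h|)^*\beta=e\int_\Pi\beta$ for every $(n,n)$-superform $\beta$. This is the definition of the integral by the canonical calibration; see \cite[\S3.5]{CLD12} and the account in \cite[\S7]{Gub16}.
\item[(F2)] If $\beta$ is a compactly supported smooth form on $Y$ of bidegree $(n-1,n)$, then $\int_Yd'\beta=0$ \cite[Th\'eor\`eme 3.12.1]{CLD12}. Symmetrically, $\int_Yd''\beta=0$ in bidegree $(n,n-1)$.
\item[(F3)] If smooth psh functions $\psi_{i,\eps}$ converge uniformly to $\psi_i$, then the positive measures $\bigwedge_{i=1}^nd'd''\psi_{i,\eps}$ converge weakly to $\bigwedge_{i=1}^nd'd''\psi_i$ \cite[Corollaires 5.6.5, 5.6.6]{CLD12}. This is how the measures in $E^{\na}$ are defined.
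\end{enumerate}

\section{Filtrations and standard monomials}\label{sec:monomials}

\subsection{Standard monomials}
Choose $\tau\in\RR^N$ with $\QQ$-linearly independent coordinates. Order $\NN^N$ totally by declaring $a\prec b$ if $(\lambda\cdot a,\tau\cdot a)$ precedes $(\lambda\cdot b,\tau\cdot b)$ lexicographically.

\begin{defn}
An exponent $a$ is \emph{standard} if $f^a$ is not a linear combination of monomials $f^b$ of the same $\TT$-weight with $b\succ a$. The set of standard exponents is denoted by $B$.
\end{defn}

The complement of $B$ is stable under adding elements of $\NN^N$. By Dickson's lemma it equals $G+\NN^N$ for a finite set $G$. For each $g\in G$ fix a $\TT$-homogeneous relation
\begin{equation}\label{relations}
f^g=\sum_{b\succ g}c_{gb}f^b,
\end{equation}
and consider the open convex cone
\[
C=\{\mu\in\RR^N:\ \mu\cdot b>\mu\cdot g\text{ whenever }c_{gb}\ne0\}.
\]
It is nonempty, since it contains $\lambda+s\tau$ for small $s>0$. Also $C+t\lambda\subset C$ for $t\ge0$, since $b\succ g$ implies $\lambda\cdot b\ge\lambda\cdot g$.

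\begin{lem}\label{basis}
The monomials $f^b$ with $b\in B$ form a basis of $R$. If $f^b$ occurs in the expansion of $f^a$ in this basis, then $\mu\cdot b\ge\mu\cdot a$ for all $\mu\in C\cup\{\lambda\}$. In particular, the $f^b$ with $b\in B$ and $\lambda\cdot b\ge s$ form a basis of $\cF^sR$.
\end{lem}

\begin{proof}
In a nontrivial homogeneous linear relation among monomials, the smallest exponent is not standard. This gives linear independence. If $a\notin B$, a relation \eqref{relations} multiplied by $f^{a-g}$ rewrites $f^a$ in terms of $f^b$ with $b\succ a$ and $\mu\cdot b\ge\mu\cdot a$. The rewriting terminates, because there are finitely many monomials of each $\TT$-weight. The last assertion follows from \eqref{fg}.
\end{proof}

For $I\subset\{1,\dots,N\}$ with complement $I^c$, put
\[
B_I=\{b\in\NN^{I^c}:\ \NN^I\times\{b\}\subset B\},\qquad e_I=\#B_I .
\]

\begin{lem}\label{cells}
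If $|I|>n$, then $e_I=0$. The set $B$ is a finite disjoint union of translates of orthants $\NN^I$ with $|I|\le n$, in which each $I$ with $|I|=n$ occurs exactly $e_I$ times. At least one such $I$ occurs.
\end{lem}

\begin{proof}
Let the integer $D\geq1$ bound all coordinates of all $g\in G$. Whether $a\in B$ depends only on the truncation $(\min\{a_j,D\})_j$. So $B$ is the disjoint union of the sets $c+\NN^{I(c)}$, where $c\in B\cap[0,D]^N$ and $I(c)=\{j:c_j=D\}$.

Since $\dim R=n$, the number $N_m=\#\{a\in B:w\cdot a\le m\}$ has order of growth $m^n$. Hence $B$ contains no translate of $\NN^I$ with $|I|>n$, and $|I(c)|=n$ for some $c$. Let $|I|=n$ and $b\in B_I$. Then $b_j<D$ for all $j\notin I$, as otherwise $B$ would contain a translate of $\NN^{I\cup\{j\}}$. Thus $c\mapsto c|_{I^c}$ is a bijection from the $c$ with $I(c)=I$ onto $B_I$.
\end{proof}

\subsection{Jumping numbers}
The sum that computes all three invariants is
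\begin{equation}\label{P}
P=\sum_{|I|=n}\frac{e_I}{w_I}\sum_{i\in I}\frac{\lambda_i}{w_i}.
\end{equation}

\begin{prop}\label{volume}
The limits defining $\vol(\xi)$ and $S(\cF)$ exist, and
\[
\vol(\xi)=\sum_{|I|=n}\frac{e_I}{w_I}>0,\qquad S(\cF)=\frac{P}{(n+1)\vol(\xi)}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{basis}, the jumping numbers on $R_{\le m}$ are the numbers $\lambda\cdot a$ for $a\in B$ with $w\cdot a\le m$. For $|I|=n$, the simplex $\{a\in\RR_{\ge0}^I:w\cdot a\le1\}$ has volume $1/(n!\,w_I)$, and the $i$-th coordinate of its barycenter is $1/((n+1)w_i)$. Taking Riemann sums on each piece in Lemma \ref{cells} gives
\[
\frac{N_m}{m^n}\longrightarrow\frac1{n!}\sum_{|I|=n}\frac{e_I}{w_I},\qquad
\frac1{m^{n+1}}\sum_ja_{m,j}\longrightarrow\frac{P}{(n+1)!}.\qedhere
\]
\end{proof}

\section{The volume derivative of a test configuration}\label{sec:tc}

The same count applies to the central fiber.

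\begin{prop}\label{derivative}
If $\cF$ is the filtration of a test configuration $(\cX,\xi,\eta)$, then $D_{-\eta}\vol_{\cX_0}(\xi)=P$.
\end{prop}

\begin{proof}
By Lemma \ref{basis}, the classes of the $f^a$ with $a\in B$ form a basis of $\gr_\cF R$, and $\xi-s\eta$ has weight $(w-s\lambda)\cdot a$ on the class of $f^a$. Counting as above with $w-s\lambda$ in place of $w$, we obtain for small $|s|$
\[
\vol_{\cX_0}(\xi-s\eta)=\sum_{|I|=n}\frac{e_I}{\prod_{i\in I}(w_i-s\lambda_i)}.
\]
The derivative at $s=0$ is $P$.
\end{proof}

\section{Monge-Amp\`ere energy of Fubini-Study functions}\label{sec:energy}

It remains to show that $n\vol(\xi)E^{\na}(\varphi)=P$. We begin by realizing the numbers $e_I$ as degrees of analytic maps.

\subsection{Finite covers of polyannuli}

\begin{lem}\label{division}
Let $Q=\prod_j[p_j,q_j]$ be a box contained in $C$. For $|I|\ge n$, put
\[
W_I=\{v\in X^{\an}:\ v(f_j)\ge p_j\text{ for all }j,\ \ v(f_i)\le q_i\text{ for }i\in I\}.
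\]
If $|I|>n$, then $W_I$ is empty. If $|I|=n$, then $(f_i)_{i\in I}$ is a finite flat map of degree $e_I$ from $W_I$ to the polyannulus $A_I=\{p_i\le v(z_i)\le q_i\text{ for }i\in I\}$.
\end{lem}

\begin{proof}
Let $L=\KK[z_1,\dots,z_N][z_i^{-1}:i\in I]$, and let $\fa\subset L$ be the ideal generated by the polynomial relations among the $f_j$. Give $L$ the norm
\[
\Big\|\sum_a c_az^a\Big\|=\max\{\exp(-\mu\cdot a):\ c_a\ne0,\ \mu\in Q,\ \mu_k=p_k\text{ for }k\notin I\}.
\]
The completion $\widehat L$ is the affinoid algebra of the product of $A_I$ with the polydisc $\{v(z_k)\ge p_k\text{ for }k\notin I\}$. Thus $\cO(W_I)=\widehat L/\fa\widehat L$, with the quotient norm. Let $H\subset L$ be the span of the monomials with exponents in $\ZZ^I\times B_I$. Its completion is a free $\cO(A_I)$-module of rank $e_I$, and is zero if $|I|>n$. So it suffices to show that $H\to\cO(W_I)$ is an isometry with dense image.

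Suppose that $h\in H$ and $h'\in L$ are congruent modulo $\fa$. After multiplication by a high power of $\prod_{i\in I}z_i$, they become polynomials with the same image in $R$, and the first has only standard exponents. By Lemma \ref{basis}, for each $\mu\in Q$ the minimum of $\mu\cdot a$ over the exponents of $h$ is at least the minimum over those of $h'$. Hence $\|h\|\le\|h'\|$. As $\fa$ is dense in $\fa\widehat L$, the map is an isometry.

Since $Q\subset C$ is compact, there is $\delta>0$ with $\mu\cdot(b-g)\ge\delta$ whenever $\mu\in Q$ and $c_{gb}\ne0$. By the definition of $B_I$, a monomial $z^a\in L$ outside $H$ is divisible in $L$ by some $z^g$ with $g\in G$. It is then congruent to $\sum_bc_{gb}z^{a-g+b}$, which has norm at most $\exp(-\delta)\|z^a\|$. So every $h'\in L$ is congruent to an element of $H$ plus a remainder of norm at most $\exp(-\delta)\|h'\|$. Iterating on the remainder shows that the image of $H$ is dense.
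\end{proof}

\subsection{Smoothing}
Fix $\eps>0$ and a smooth even probability density $\theta$ supported in $[-1,1]$. In any number of variables, define the regularized maximum \cite[I.5.18]{Dem}, and a regularized positive part, by
\[
M(y)=\int\max_j(y_j+\eps r_j)\prod_j\theta(r_j)\,dr,\qquad
\kappa(s)=\int\max\{s+\eps r,0\}\,\theta(r)\,dr.
\]
Both are smooth, convex, nondecreasing, and within $\eps$ of the functions they regularize. We have $\kappa(s)=\max\{s,0\}$ for $|s|\ge\eps$, so $\int\kappa''=1$. The function $M$ is symmetric and satisfies $M(y_1+s,y_2+s,\dots)=M(y)+s$. A variable with $y_k<\max_jy_j-2\eps$ can be omitted from $M$; this includes the case $y_k=-\infty$.

Consider, again in any number of variables, the $(n,n)$-superform
\[
\rho=(d'd''M)^{n-1}\wedge\kappa''(M)\,d'M\wedge d''M .
\]
On its support $|M|\le\eps$, so $|\max_jy_j|\le2\eps$, and every variable below $-4\eps$ can be omitted. An $(n,n)$-form in fewer than $n$ variables is zero. Therefore
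\begin{equation}\label{support}
\text{on the support of $\rho$, all $y_j\le2\eps$ and at least $n$ of the $y_j$ are $\ge-4\eps$.}
\end{equation}

\begin{lem}\label{model}
In $n$ variables, $\int_{\RR^n}(\partial_iM)\,\rho=\frac1n$ for each $i$.
\end{lem}

\begin{proof}
Since $M$ is symmetric and $\sum_i\partial_iM=1$, it is enough to show $\int\rho=1$. In the unimodular coordinates $s=y_n$ and $r_i=y_i-y_n$ ($i<n$) we have $M=s+h(r)$, so
\[
\int\rho=(n-1)!\iint\det(\nabla^2h(r))\,\kappa''(s+h(r))\,ds\,dr=(n-1)!\int\det(\nabla^2h)\,dr.
\]
The last integral is the volume of the image of $\nabla h$. The convex function $h$ differs from $\max\{0,r_1,\dots,r_{n-1}\}$ by a bounded amount, so this image lies between the open and the closed standard simplex. Its volume is $1/(n-1)!$.
\end{proof}

We now smooth the path from $\varphi_\xi$ to $\varphi$, shifting it slightly in a direction that lies in $C$. Since $C$ is a nonempty open cone, we can choose $\nu$, independent of $\eps$, with $\nu+\prod_j[-5w_j,5w_j]\subset C$. Then for all $t\in[0,1]$,
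\begin{equation}\label{box}
Q_t:=t\lambda+\eps\nu+\prod_j[-5\eps w_j,5\eps w_j]\subset C.
\end{equation}
Define on $Y$
\begin{equation}\label{path}
y_j=x_j+\frac{t\lambda_j+\eps\nu_j}{w_j},\qquad u_t=M(y_1,\dots,y_N),\qquad\omega_t=d'd''u_t .
\end{equation}
Near any point, the $f_j$ vanishing there can be omitted. So $u_t$ is smooth and psh, and depends smoothly on $t$, with $\dot u_t=\sum_j\frac{\lambda_j}{w_j}\partial_jM(y)$. It is proper, because $u_t-\varphi_\xi$ is bounded.

\subsection{The first variation}
Borrowing a term from Sasakian geometry, we call a smooth form on $Y$ \emph{basic} if near each point it is the pullback of a superform by differences $x_j-x_k$, where $f_j$ and $f_k$ do not vanish at that point. Basic forms are stable under $\wedge$, $d'$ and $d''$. Where $f_k\ne0$, the function $u_t-x_k$ is basic and $d'd''x_k=0$. Hence $u_t-u_0$, $\dot u_t$ and $\omega_t$ are basic. The next lemma rests on the same observation as \cite[Proposition 5.5]{Wu21}.

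\begin{lem}\label{basic}
A basic form of bidegree $(p,q)$ with $\max\{p,q\}\ge n$ is zero.
\end{lem}

\begin{proof}
Let $J$ index the $f_j$ that do not vanish at a given point, and let $Z\subset\GG_m^J$ be the closure of the image of $(f_j)_{j\in J}$. Then $\dim Z\le n$, and $\KK[Z]$ is graded by the weights of $\TT$. For $v\in Z^{\an}$ and $s\in\RR$, the map $\sum h_\alpha\mapsto\min_\alpha(v(h_\alpha)+s\la\alpha,\xi\ra)$ is again a point of $Z^{\an}$. So in the coordinates $x_j$, the tropicalization of $Z$ is invariant under translation along $(1,\dots,1)$. It has dimension at most $n$. Hence on each of its polyhedra the differences $x_j-x_k$ define a map of rank at most $n-1$, and the pullback of a $(p,q)$-form by this map is zero.
\end{proof}

If $\beta$ is basic of bidegree $(p,q)$ with $\max\{p,q\}\ge n-1$, the lemma gives $\beta\wedge\omega_t=0$. Therefore
\begin{equation}\label{cutoff}
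\beta\wedge d'd''\kappa(u_t)=\beta\wedge\kappa''(u_t)\,d'u_t\wedge d''u_t,
\end{equation}
and this form is supported in the compact set $\{|u_t|\le\eps\}$. For a basic $(n-1,n-1)$-form $\Omega$ we may thus set
\[
[\Omega]=\int_Y\Omega\wedge d'd''\kappa(u_t).
\]

\begin{lem}\label{stokes}
The number $[\Omega]$ does not depend on $t$. It vanishes if $\Omega=d'\beta$ or $\Omega=d''\beta$ with $\beta$ basic.
\end{lem}

\begin{proof}
The function $h=\kappa(u_t)-\kappa(u_0)$ equals $0$ where $\varphi_\xi\ll0$ and equals $u_t-u_0$ where $\varphi_\xi\gg0$. So it is basic outside a compact set. By Lemma \ref{basic}, $\Omega\wedge d''h$ has compact support and $d'\Omega=0$. Now (F2) gives $\int_Y\Omega\wedge d'd''h=0$, which is the first assertion. For the second, apply (F2) to the compactly supported form \eqref{cutoff}.
\end{proof}

Define the smoothed energy, without its normalizing factor, by
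\[
\cE(t)=\sum_{j=0}^{n-1}\big[(u_t-u_0)\,\omega_t^j\wedge\omega_0^{n-1-j}\big].
\]

\begin{lem}\label{variation}
We have $\cE'(t)=n\,[\dot u_t\,\omega_t^{n-1}]$.
\end{lem}

\begin{proof}
For basic functions $h_1,h_2$ and a product $\Theta$ of $n-2$ forms among $\omega_0,\omega_t$, Lemma \ref{stokes} gives
\[
[h_1\,d'd''h_2\wedge\Theta]=-[d'h_1\wedge d''h_2\wedge\Theta]=[h_2\,d'd''h_1\wedge\Theta].
\]
Compute all the brackets in $\cE(t)$ with $\kappa(u_0)$. The integrands are then supported in a fixed compact set and are smooth in $t$ in fixed charts, so we may differentiate under the integral. Put $T_j=[\dot u_t\,\omega_t^j\wedge\omega_0^{n-1-j}]$ and $T_{-1}=0$. By the identity above with $h_1=u_t-u_0$ and $h_2=\dot u_t$, the $j$-th term has derivative $T_j+j(T_j-T_{j-1})$. The sum telescopes to $nT_{n-1}$.
\end{proof}

\subsection{Computation of the energy}

\begin{prop}\label{exact}
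For every $\eps>0$ and $t\in[0,1]$, we have $\cE'(t)=P$.
\end{prop}

\begin{proof}
Compute the bracket in Lemma \ref{variation} with $\kappa(u_t)$. By \eqref{cutoff}, $\cE'(t)=n\int_Y\gamma$, where $\gamma$ is the pullback of $\sum_j\frac{\lambda_j}{w_j}(\partial_jM)\rho$ by the functions $y_j$ of \eqref{path}.

Apply Lemma \ref{division} to the box \eqref{box}. The resulting domains are
\[
W_I=\{y_j\le5\eps\text{ for all }j,\ \ y_i\ge-5\eps\text{ for }i\in I\}.
\]
They are empty for $|I|>n$. Hence those with $|I|=n$ are pairwise disjoint, and on such a $W_I$ we have $y_k<-5\eps$ for all $k\notin I$. By \eqref{support}, their interiors cover the support of $\gamma$.

On $W_I$, the form $\gamma$ is the pullback by $(y_i)_{i\in I}$ of the superform $\sum_{i\in I}\frac{\lambda_i}{w_i}(\partial_iM)\rho$ on $\RR^I$. Indeed, where $\max_jy_j\ge-3\eps$ the variables $y_k$ with $k\notin I$ can be omitted, and elsewhere both forms vanish. By \eqref{support} again, this superform is supported inside $[-5\eps,5\eps]^I$.

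Finally, $\log|f_i|=w_iy_i+\text{const}$. Passing from the coordinates $y_i$ to the coordinates $\log|f_i|$ divides the coefficient of an $(n,n)$-form by $w_I^2$ and multiplies Lebesgue measure by $w_I$. So (F1) and Lemmas \ref{division} and \ref{model} give
\[
\int_{W_I}\gamma=\frac{e_I}{w_I}\sum_{i\in I}\frac{\lambda_i}{w_i}\int_{\RR^I}(\partial_iM)\,\rho=\frac1n\,\frac{e_I}{w_I}\sum_{i\in I}\frac{\lambda_i}{w_i}.
\]
Summing over $I$ yields $n\int_Y\gamma=P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\cE(0)=0$, Proposition \ref{exact} shows that for every $\eps>0$,
\[
\sum_{j=0}^{n-1}\int_Y(u_1-u_0)\,(d'd''u_1)^j\wedge(d'd''u_0)^{n-1-j}\wedge d'd''\kappa(u_0)=\cE(1)=P.
\]
Let $\eps\to0$. By \eqref{FS} and \eqref{path}, the smooth psh functions $u_1$, $u_0$ and $\kappa(u_0)$ converge uniformly to $\varphi$, $\varphi_\xi$ and $\varphi_\xi^+$. By \eqref{cutoff}, for small $\eps$ the measures in the sum are supported in the compact set $\{|\varphi_\xi|\le1\}$. So (F3) gives
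\[
n\vol(\xi)\,E^{\na}(\varphi)=P.
\]
By Proposition \ref{volume}, $P=(n+1)\vol(\xi)S(\cF)$. For a test configuration, $P=D_{-\eta}\vol_{\cX_0}(\xi)$ by Proposition \ref{derivative}. Both identities follow.
\end{proof}

\end{document}
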